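\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\mP}{\mathcal{P}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\HJ}{\mathsf{HJ}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The $\mathrm{G}_2(4)$ near octagon and the long root elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, free of computer calculations, of the theorem of Bishnoi and De Bruyn that the central involutions of $\mathrm{G}_2(4){:}2$ are the points of a near octagon of order $(2,10)$ which has exactly $416$ Hall-Janko suboctagons and no automorphisms besides those in $\mathrm{G}_2(4){:}2$. Collinearity is described by a $2 \times 2$ determinant, and the near polygon property is reduced to a check in one ordinary hexagon of the dual split Cayley hexagon.
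\end{abstract}

\section{Introduction and overview} \label{sec1}

Distances in a partial linear space are taken in its collinearity graph. Following Shult and Yanushka \cite{Sh-Ya}, such a space is a \textit{near $2d$-gon} when two conditions hold:
\begin{enumerate}[(NP1)]
\item it is connected, of diameter $d$;
\item whichever point $x$ is chosen, each line has just one point at minimal distance from $x$.
\end{enumerate}
Its \textit{order} is $(s,t)$ if all lines have $s+1$ points and all points are on $t+1$ lines. Cohen \cite{Co} found a near octagon $\HJ$ of order $(2,4)$ on the $315$ central involutions of the Hall-Janko group $\mathrm{J}_2$; any two of them that commute, say $x$ and $y$, span the line $\{x,y,xy\}$. Bishnoi and De Bruyn discovered a larger near octagon attached to $\mathrm{G}_2(4)$, the next group of the Suzuki tower. Our aim is to give a simpler proof of their main theorem.

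\begin{thm}[{\cite[Theorem 1.1]{BD1}}] \label{main}
Put $G = \mathrm{G}_2(4){:}2$ and let $\mP$ be its class of $4095$ central involutions. Let $\mG$ be the geometry on $\mP$ whose lines are the triples $\{x,y,xy\}$, where $x,y \in \mP$ are distinct, commute, and satisfy $[G:N_G(\langle x,y\rangle)] \in \{1365, 13650\}$. Then:
\begin{enumerate}[$(1)$]
\item $\mG$ is a near octagon of order $(2,10)$;
\item the lines for which the index is $1365$ form a line spread $S^*$, that is, they partition $\mP$;
\item exactly $416$ full subgeometries of $\mG$ are isomorphic to $\HJ$;
\item the full automorphism group of $\mG$ is $G$.
\end{enumerate}
\end{thm}

The proof in \cite{BD1} starts from a suborbit diagram that was verified with GAP. The spread, the quads and a generalized hexagon $\mathrm{H}(4)^D$ on $S^*$ are then extracted from this diagram, and ten further lemmas bound the number of suboctagons. Part of this analysis was axiomatized in \cite{BD3}, where the diagram is still needed to verify the axioms. The near octagon has since been characterized by means of a Hall-Janko suboctagon \cite{BD2}, and by means of its spread, its quads and the associated hexagon \cite{DB}.

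We begin with the hexagon instead. Each of its lines is a group $\F_4^2$ carrying an invariant determinant, and the index condition says that this determinant is $0$ or $1$. As a result, the root element $x_i(t)$ is collinear with $x_{i+1}(t^{-1})$, where $i$ numbers the six long roots in cyclic order. Six inversions bring $t$ back to itself, and this is the reason why $\mG$ is a near octagon. The same description gives the bound on the number of suboctagons in three lemmas. These use only the parameters of $\HJ$, and avoid the connectivity result of Cohen and Tits \cite{Co-Ti} that is needed in \cite{BD1}.

\bigskip \noindent \textbf{Remarks.}
\begin{enumerate}[(1)]
\item No result of \cite{BD1,BD2,BD3,DB} is assumed. What we quote is listed in Section \ref{sec2}: textbook properties of the Chevalley group $\mathrm{G}_2(4)$ and its hexagon, basic properties of $\HJ$, and the ATLAS information on the subgroup $\mathrm{J}_2$, which is also quoted in \cite{BD1}.

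\item Several ideas are taken from \cite{BD1}. The link with the long root subgroups and the distance formula of Theorem \ref{thm:dist} occur there as consequences of the diagram (Lemma 4.11 and Corollary 4.13). Our Lemma \ref{lem:quads} adapts their Lemma 4.20, the count of pairs at distance $4$ is that of their Lemma 4.26, and Section \ref{sec4.2} follows their Lemmas 4.30 and 4.31. The problem of recovering a near polygon from a hexagon on one of its spreads is the subject of \cite{DB}. That $\HJ$ lies inside $\mathrm{H}(4)^D$ was shown by De Wispelaere and Van Maldeghem \cite{DW-VM}.
\end{enumerate}

After the preliminaries of Section \ref{sec2}, parts (1) and (2) of Theorem \ref{main} are proved in Section \ref{sec3}, part (3) in Section \ref{sec4.1} and part (4) in Section \ref{sec4.2}.

\section{Preliminaries} \label{sec2}

A \textit{generalized hexagon} is a point-line geometry whose incidence graph has diameter $6$ and girth $12$. We write $\delta$ for the distance between its points. The following are immediate consequences of the definition (see \cite[Chapter 1]{VM}).
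\begin{enumerate}[(H1)]
\item Given a point $A$, each line has a unique point nearest to $A$, at distance at most $2$ from $A$. Any two points lie in an ordinary hexagon.
\item A path of length at most $3$ whose consecutive edges lie on distinct lines is a shortest path. Points at distance at most $2$ are joined by a unique shortest path. Two distinct shortest paths between points at distance $3$ form an ordinary hexagon.
\item If the order is $(4,4)$, then there are $1365$ points and $1365$ lines, and each point is at distance $3$ from $1024$ points.
\end{enumerate}

Let $K$ be the Chevalley group $\mathrm{G}_2(4)$, so that $G = K\langle\sigma\rangle$ with $\sigma$ the field automorphism. Let $\alpha_i$, $i \in \mathbb{Z}/6\mathbb{Z}$, be the long roots in cyclic order. Write $x_i(t)$, $t \in \F_4$, for the root elements of $\alpha_i$, and $X_i$ for the group they form. The conjugates of $X_0$ are the \textit{long root subgroups}. We use the following standard facts, for which see \cite[Chapters 5--8 and 15]{Ca}, \cite[Section 4.3]{Wi} and \cite[Chapter 4]{VM}. No signs occur, as the characteristic is $2$.
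\begin{enumerate}[(G1)]
\item The groups $X_i \cong (\F_4,+)$ meet pairwise trivially. We have $[X_i,X_{i+1}]=1$ and $[x_{i-1}(t),x_{i+1}(u)] = x_i(tu)$, while $X_i$ and $X_{i+3}$ are the upper and lower unitriangular subgroups of a group $\SL_2(4)$. Moreover $x_i(t)^\sigma = x_i(t^2)$, and some $r \in K$ (representing a rotation in the Weyl group) satisfies $x_i(t)^r = x_{i+1}(t)$ for all $i$ and $t$.

\item The conjugates of $X_0$ and the conjugates of $Q_0 := X_0X_1$, with inclusion as incidence, are the points and the lines of a generalized hexagon $\mD \cong \mathrm{H}(4)^D$ of order $(4,4)$. The points $X_0,\ldots,X_5$ form an ordinary hexagon, and $K$ is transitive on ordinary hexagons. Conjugation identifies $G$ with $\Aut(\mD)$.

\item The parabolic subgroup $N_K(Q_0)$ is generated by $X_2$, $X_5$, the diagonal subgroup $T$, and the root subgroups of the roots making an acute angle with $\alpha_0+\alpha_1$. An element of $T$ maps $x_i(t)$ to $x_i(\chi(\alpha_i)t)$, where $\chi$ is a homomorphism from the root lattice to $\F_4^*$.

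\item $\mP$ consists of the nonidentity elements of the long root subgroups.
\end{enumerate}

Any two points of $\mD$ can be conjugated into $\{X_0,\ldots,X_5\}$. By (G1), every $x \in \mP$ therefore lies in a unique long root subgroup $L_x$, and $x,y \in \mP$ commute if and only if $\delta(L_x,L_y) \leq 1$. We abbreviate $\delta(L_x,L_y)$ to $\delta(x,y)$. We often identify a point or line of $\mD$ with the set of its $3$ or $15$ involutions, and we call the lines of $\mD$ \textit{quads}. (The general theory of quads will not be needed.)

Finally, we need two facts about the Hall-Janko group.
\begin{enumerate}[(J1)]
\item $\HJ$ is a near octagon of order $(2,4)$ with $315$ points, each of which is at distance $4$ from $64$ points. If $x$ and $y$ are at distance $2$, $3$ or $4$, then the number of lines through $y$ containing a point nearer to $x$ is $1$, $4$ or $5$, respectively. The group $\mathrm{J}_2$ is transitive on the lines. See \cite{Co} and \cite[Section 13.6]{BCN}.

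\item $K$ has a maximal subgroup $J \cong \mathrm{J}_2$ of index $416$, with $N_G(J) \cong \mathrm{J}_2{:}2$, and the central involutions of $J$ belong to $\mP$. See \cite{Atlas}.
\end{enumerate}

\section{Construction of the near octagon} \label{sec3}

We identify $Q_0$ with $\F_4^2$ by means of $x_0(t)x_1(u) \mapsto (t,u)$.

\begin{lem} \label{lem:SL}
The group induced on $Q_0$ by $N_K(Q_0)$ is $\SL_2(4)$.
\end{lem}
\begin{proof}
We go through the generators in (G3). A root making an acute angle with $\alpha_0+\alpha_1$ makes an angle of at most $90^\circ$ with both $\alpha_0$ and $\alpha_1$. Its sum with either of them is too long to be a root, so its root subgroup centralizes $Q_0$. By (G1), $x_2(s)$ and $x_5(s)$ act as $(t,u) \mapsto (t,u+st)$ and $(t,u) \mapsto (t+su,u)$, and these maps generate $\SL_2(4)$. Finally, $\alpha_0+\alpha_1 = 3\beta$ for a short root $\beta$, so an element of $T$ acts with determinant $\chi(\alpha_0)\chi(\alpha_1) = \chi(\beta)^3 = 1$.
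\end{proof}

We can therefore use $K$ to transfer the vector space structure and the determinant form of $Q_0$ to every quad, without ambiguity. The five long root subgroups in a quad are its $1$-dimensional subspaces. Denote the form by $\Delta$. Then $\Delta(x,y)$ is defined for all commuting $x,y \in \mP$, and it vanishes if and only if $L_x = L_y$. For $x \neq y$ it depends only on the four-group $\langle x,y \rangle$, since $\Delta$ is alternating and the characteristic is $2$. Using $r$ and $\sigma$, we find
\begin{equation} \label{eq:Delta}
\Delta(x_i(t),x_{i+1}(u)) = tu, \qquad
\Delta(x^g,y^g) = \begin{cases} \Delta(x,y) & \text{if } g \in K, \\ \Delta(x,y)^2 & \text{if } g \in G \setminus K. \end{cases}
\end{equation}

\begin{lem} \label{lem:index}
Let $x,y \in \mP$ be distinct and commuting. Then $[G:N_G(\langle x,y\rangle)]$ is $1365$ if $\Delta(x,y)=0$, is $13650$ if $\Delta(x,y)=1$, and is $27300$ otherwise.
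\end{lem}
\begin{proof}
If $\Delta(x,y)=0$, then $\langle x,y\rangle$ is one of the $1365$ long root subgroups. If $\Delta(x,y)=c \neq 0$, then $\langle x,y\rangle$ lies in a unique quad. The group $\SL_2(4)$ is transitive on the $60$ ordered bases of determinant $c$, and a four-group has six ordered pairs of generators. So the four-groups with value $c$ form one $K$-class, of size $1365 \cdot 60/6 = 13650$. By (\ref{eq:Delta}), $\sigma$ fixes the class with $c=1$ and interchanges the other two.
\end{proof}

Thus the lines of $\mG$ are the triples $\{x,y,xy\}$ with $\Delta(x,y) \in \F_2$, and $S^*$ is the point set of $\mD$. This proves Theorem \ref{main}(2). We call the elements of $S^*$ \textit{spread lines}.

\begin{cor} \label{cor:local}
\begin{enumerate}[$(a)$]
\item The points and lines of $\mG$ in a quad form the symplectic generalized quadrangle $W(2)$. If $A$ and $B$ are distinct spread lines in a quad, then each point of $A$ is collinear with exactly one point of $B$.
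\item A line outside $S^*$ lies in a unique quad. A point $x$ lies in five quads, and each of these contains $L_x$ and two further lines through $x$. Hence $\mG$ has order $(2,10)$.
\end{enumerate}
\end{cor}
\begin{proof}
The lines in a quad are the totally isotropic lines of $\Delta + \Delta^2$, which is a nondegenerate alternating form over $\F_2$. This gives $(a)$, and $(b)$ follows because $\mD$ has order $(4,4)$.
\end{proof}

Let $\dist$ denote the distance in $\mG$. Collinear points commute, so $\delta(x,y) \leq \dist(x,y)$. In the other direction, let $A_0,\ldots,A_k$ be a path in $\mD$ and let $x \in A_0$. By Corollary \ref{cor:local}$(a)$ there is a unique path $x=y_0,\ldots,y_k$ in $\mG$ with $y_i \in A_i$. We call it the \textit{lift} at $x$.

\begin{lem} \label{lem:lift}
Let $x \in \mP$ and $A \in S^*$. The lifts at $x$ of all shortest paths from $L_x$ to $A$ in $\mD$ end in the same point $\pi_A(x)$.
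\end{lem}
\begin{proof}
By (H2), it is enough to show that every lift of an ordinary hexagon closes up. By (G2), we may take this hexagon to be $X_0,\ldots,X_5$. By (\ref{eq:Delta}), its lifts are
\[ x_0(t),\ x_1(t^{-1}),\ x_2(t),\ x_3(t^{-1}),\ x_4(t),\ x_5(t^{-1}),\ x_0(t) \qquad (t \in \F_4^*). \qedhere \]
\end{proof}

\begin{thm} \label{thm:dist}
For $x,y \in \mP$ we have
\[ \dist(x,y) = \begin{cases} \delta(x,y) & \text{if } y = \pi_{L_y}(x), \\ \delta(x,y)+1 & \text{otherwise.} \end{cases} \]
The geometry $\mG$ is a near octagon, in which each point is at distance $4$ from $2048$ points.
\end{thm}
\begin{proof}
Fix $x$ and denote the right-hand side by $f(y)$. Let $Q$ be a quad, let $A$ be the spread line of $Q$ nearest to $L_x$ in $\mD$, and put $i = \delta(L_x,A)$ and $x' = \pi_A(x)$. If $B$ is another spread line of $Q$, then a shortest path from $L_x$ to $A$ extends to a shortest path from $L_x$ to $B$. So $\delta(L_x,B) = i+1$, and $\pi_B(x)$ is the neighbour of $x'$ on $B$. It follows that
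\[ f(y) = i + \dist_Q(x',y) \qquad \text{for all } y \in Q, \]
where $\dist_Q$ is the distance in the generalized quadrangle $Q$. Every line lies in a quad, so the values of $f$ on any line are of the form $m, m+1, m+1$.

In particular, $f$ changes by at most $1$ along an edge. As $f(x)=0$, we get $f(y) \leq \dist(x,y)$. Conversely, the lift of a shortest path from $L_x$ to $L_y$, followed if necessary by one step inside $L_y$, is a path of length $f(y)$ from $x$ to $y$. This proves the formula, and with it (NP2). The maximal value of $f$ is $4$, and it is attained twice on each of the $1024$ spread lines at distance $3$ from $L_x$ in $\mD$.
\end{proof}

\noindent Together with Corollary \ref{cor:local}$(b)$, this proves Theorem \ref{main}(1).

\section{Properties of the near octagon} \label{sec4}

\subsection{The Hall-Janko suboctagons} \label{sec4.1}

By a \textit{Hall-Janko suboctagon} we mean a full subgeometry $\mH \cong \HJ$ of $\mG$. So the points of $\mH$ are points of $\mG$ and the lines of $\mH$ are lines of $\mG$, and nothing else is assumed. Writing $\dist_\mH$ for the distance in $\mH$, we have
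\[ \delta(x,y) \leq \dist(x,y) \leq \dist_\mH(x,y) \leq 4 \qquad \text{for all points } x,y \text{ of } \mH. \]

\begin{lem} \label{lem:exist}
There are at least $416$ Hall-Janko suboctagons.
\end{lem}
\begin{proof}
Take $J$ as in (J2), and let $\{x,y,xy\}$ be a line of the copy of $\HJ$ defined on the central involutions of $J$. The group $N_G(J)$ permutes the lines of this copy, and $J$ is already transitive on them. So our line is stabilized by some $g \in N_G(J) \setminus J$, and $g \notin K$ because $N_K(J)=J$. By (\ref{eq:Delta}), $\Delta(x,y) = \Delta(x^g,y^g) = \Delta(x,y)^2$. Hence $\Delta(x,y) \in \F_2$, and $\{x,y,xy\}$ is a line of $\mG$. We have thus found a Hall-Janko suboctagon. Its points generate the simple group $J$, so the $416$ conjugates of $J$ give distinct suboctagons.
\end{proof}

\noindent In the next two lemmas, $\mH$ is any Hall-Janko suboctagon.

\begin{lem} \label{lem:quads}
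The five lines of $\mH$ through a point $p$ of $\mH$ are not spread lines, and each of the five quads through $p$ contains one of them.
\end{lem}
\begin{proof}
Since $L_p$ lies in all five quads, it suffices to show that no quad $Q$ contains two distinct lines $px$ and $py$ of $\mH$. Suppose that one does. As $W(2)$ has no triangles, $x$ and $y$ are not collinear in $\mG$, and so $L_x \neq L_y$. Only three lines through $y$ lie in $Q$, so $\mH$ has a line $yz$ that lies in a quad $Q' \neq Q$ and not in $Q$. By (H2), applied to the path $L_x,L_y,L_z,L_w$, every neighbour $w \notin Q'$ of $z$ satisfies $\delta(x,w)=3$.

By (J1), $py$ is the only line of $\mH$ through $y$ that contains a point collinear with $x$ in $\mH$. Hence $\dist_\mH(x,z)=3$, and four lines of $\mH$ through $z$ contain a point $w$ with $\delta(x,w) \leq \dist_\mH(x,w) = 2$. These four lines must lie in $Q'$. But $Q'$ has only three lines through $z$.
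\end{proof}

\begin{lem} \label{lem:rule}
Suppose $\dist_\mH(x,y)=4$. Then $\dist(x,y)=4$, and a line $M$ of $\mG$ through $y$ belongs to $\mH$ if and only if
\begin{equation} \label{eq:rule}
M \notin S^* \quad \text{and} \quad \delta(x,w)=3 \text{ for all } w \in M.
\end{equation}
\end{lem}
\begin{proof}
We first show that $\delta(x,w)=3$ whenever $\dist_\mH(x,w) \geq 3$. By Lemma \ref{lem:quads}, a shortest path of length $3$ in $\mH$ gives a path in $\mD$ whose consecutive edges lie on distinct quads. So (H2) settles the case $\dist_\mH(x,w)=3$. Now let $\dist_\mH(x,w)=4$. Each quad through $w$ contains a line of $\mH$ through $w$, and hence a point $v$ with $\dist_\mH(x,v)=3$. Thus every line of $\mD$ through $L_w$ has a point at distance $3$ from $L_x$. If $\delta(x,w) \leq 2$, then one of these lines would have a point at distance at most $1$ from $L_x$, and so none at distance $3$. Hence $\delta(x,w)=3$.

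Consequently the five lines of $\mH$ through $y$ satisfy (\ref{eq:rule}). On any one of them, all points have distance at least $3$ from $x$ in $\mG$, and the point $v \neq y$ with $\dist_\mH(x,v)=3$ has distance exactly $3$. By (NP2) in $\mG$, we get $\dist(x,y)=4$.

Finally, by (H1), each quad $Q$ through $y$ contains a spread line $A$ with $\delta(L_x,A)=2$. The point $y$ has a neighbour on $A$, so one of the two lines of $Q$ through $y$ other than $L_y$ violates (\ref{eq:rule}). Therefore at most five lines through $y$ satisfy (\ref{eq:rule}).
\end{proof}

\begin{lem} \label{lem:unique}
Two points at distance $4$ in $\mG$ lie in at most one Hall-Janko suboctagon.
\end{lem}
\begin{proof}
Suppose they lie in both $\mH$ and $\mH'$. Call a common point $x$ of $\mH$ and $\mH'$ \textit{good} if $\dist(x,y)=4$ for some common point $y$. Such points $x$ and $y$ are at distance $4$ in $\mH$ and in $\mH'$ as well. Condition (\ref{eq:rule}) does not mention the suboctagon, so $\mH$ and $\mH'$ have the same lines through $y$, and by symmetry the same lines through $x$.

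Let $x'$ be a neighbour of $x$ in $\mH$. If $\dist_\mH(x',y)=4$, put $y'=y$. Otherwise $\dist_\mH(x',y)=3$. Then only four lines of $\mH$ through $y$ contain a point nearer to $x'$, and we take $y' \neq y$ on the fifth. In both cases $x'$ and $y'$ are common points with $\dist_\mH(x',y')=4$. By Lemma \ref{lem:rule}, $\dist(x',y')=4$, so $x'$ is good. Since $\mH$ is connected, all its points are good. Hence all its lines belong to $\mH'$, and $\mH=\mH'$.
\end{proof}

\begin{prop} \label{prop:416}
The number of Hall-Janko suboctagons is $416$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:dist}, $\mG$ has $4095 \cdot 2048$ ordered pairs of points at distance $4$. By (J1) and Lemma \ref{lem:rule}, each suboctagon contains $315 \cdot 64$ of them. Lemma \ref{lem:unique} gives the upper bound $(4095 \cdot 2048)/(315 \cdot 64) = 416$, which is attained by Lemma \ref{lem:exist}.
\end{proof}

\subsection{The automorphism group} \label{sec4.2}

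\begin{prop} \label{prop:aut}
Conjugation identifies $G$ with $\Aut(\mG)$.
\end{prop}
\begin{proof}
Let $xy$ and $xz$ be distinct lines. If they lie in a common quad, then $y$ and $z$ have three common neighbours in that quad. If they do not, then $L_y,L_x,L_z$ is the unique shortest path from $L_y$ to $L_z$ in $\mD$. A common neighbour of $y$ and $z$ then lies on $L_x$, and it equals $x$ by Corollary \ref{cor:local}$(a)$. So automorphisms of $\mG$ preserve the property that two intersecting lines lie in a common quad. Since $L_x$ is the only line through $x$ that shares a quad with every other line through $x$, they preserve $S^*$.

Two spread lines are collinear in $\mD$ precisely when they contain collinear points, and the lines of $\mD$ are the maximal cliques of its collinearity graph. We thus obtain a homomorphism $\Aut(\mG) \to \Aut(\mD) = G$, which sends conjugation by $g \in G$ to $g$. It remains to show that its kernel is trivial.

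Suppose $\theta \in \Aut(\mG)$ fixes every spread line, and let $x \in \mP$. Choose $y$ with $\Delta(x,y)=1$, and write the quad through $x$ and $y$ additively. Then $\theta$ maps the line $\{x,y,x+y\}$ to a line $\{\lambda x, \mu y, \nu(x+y)\}$, with $\lambda,\mu,\nu \in \F_4^*$. From $\lambda x+\mu y = \nu(x+y)$ we get $\lambda=\mu$, and then $\lambda^2 = \Delta(\lambda x,\lambda y) = 1$. So $\lambda=1$, and $\theta$ fixes $x$.
\end{proof}

\noindent Propositions \ref{prop:416} and \ref{prop:aut} are parts (3) and (4) of Theorem \ref{main}, whose proof is now complete.

\end{document}
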